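# Domination and minimum degree: better bounds for every degree at least five, and the order of the second term

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

Let $\gamma(G)$ and $\gamma_t(G)$ be the domination and total domination numbers of a graph $G$ of order $n$. Put
$$c_d=\sup\{\gamma(G)/n:\ \delta(G)\ge d\}.$$
Arnautov and Payan [2, 13] proved $c_d\le H_{d+1}/(d+1)$, where $H_k$ is the harmonic number. Alon's work [1] shows that $c_d\sim(\ln d)/d$. The upper bound was refined in [3, 9], and then by Bujtás and Klavžar [7], whose theorem reads as follows.

Let $d\ge5$ and $a,s,b_1,\dots,b_d>0$. Put $b_i=0$ for $i\le0$, $b_i=b_d$ for $i>d$, and $\beta_i=b_i-b_{i-1}$. Suppose that
$$\beta_1\ge\dots\ge\beta_d\ge0,\qquad b_d\le a,\qquad (d+2)a-(d+1)b_d\ge s, \tag{C}$$
and that, for $1\le r\le d+1$,
$$ra-(r-1)b_{r-2}+r(d-r+1)\beta_r\ge s. \tag{$G_r$}$$
Then $c_d\le a/s$.

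This was later improved for $d=5$ by Bujtás [4], and for $d=6,7$ by Bujtás and Henning [5, 6]. I know of no improvement for $d\ge8$. Our first result improves all these bounds.

**Theorem 1.** *For every $d\ge5$, $c_d$ is strictly smaller than every bound obtainable from the Bujtás–Klavžar theorem. Moreover, $c_d$ is at most the last entry of its row below.*

| $d$ | bound of [7] | best previous bound | new bound |
|---|---|---|---|
| 5 | 0.3440 | $1/3$ [4] | $17/52<0.3270$ |
| 6 | 0.3159 | $127/418\approx0.3038$ [5] | $218/723<0.3016$ |
| 7 | 0.2927 | $2/7\approx0.2857$ [6] | $0.2795$ |
| 8 | 0.2733 | 0.2733 [7] | $0.2613$ |
| 9 | 0.2566 | 0.2566 [7] | $0.2456$ |

(The constants of [5, 6] are quoted from memory. No proof below uses them.)

For large $d$, the known upper bounds have the form $(\ln d+O(1))/d$, and the theorem of [7] cannot do better. Indeed, with $u_r=a-b_r\ge0$, condition $(G_r)$ says
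$$a/r+(1-1/r)u_{r-2}+(d-r+1)(u_{r-1}-u_r)\ge s/r.$$
Summing over $1\le r\le d$ gives $a/s\ge H_d/(d+H_d+\frac12)$. Our second result passes this barrier, even for total domination.

**Theorem 2.** *For all sufficiently large $d$, every graph with $\delta(G)\ge d$ satisfies*
$$\gamma(G)\le\gamma_t(G)\le\Big(\ln d-\tfrac1{100}\ln\ln d\Big)\frac nd .$$

A standard random graph calculation, included in §3.6, gives $dc_d\ge\ln d-2\ln\ln d-2$ for large $d$. Theorem 2 therefore determines the order of the second term:
$$c_d=\frac{\ln d-\Theta(\ln\ln d)}{d}.$$
The constant $1/100$ is not optimized, and the threshold on $d$ is very large. Sections 2 and 3 are independent and use separate notation.

## 2. Proof of Theorem 1

We keep the weights of [7], but replace the last phases of the greedy algorithm by a matching argument. Matchings were used for a similar purpose in set cover algorithms [10].

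**Theorem 3.** *The conclusion $c_d\le a/s$ remains true if $(G_2)$ and $(G_3)$ are replaced by*
$$3a+\Big\lceil\tfrac{3d-2}2\Big\rceil\beta_1+\Big\lfloor\tfrac{3d-2}2\Big\rfloor\beta_2\ge2s,\tag{N1}$$
$$3a-b_2+3(d-2)\beta_3\ge s,\tag{N2}$$
$$3a+(d-2)b_3\ge\tfrac32s,\qquad 3a+(d-1)b_3\ge\tfrac53s.\tag{N3}$$

### 2.1 A lemma of Gallai type

Consider a family of subsets of a finite set $W$, called *small* sets. Assume that it contains all singletons and is closed under taking subsets. Let $\tau(U)$ be the least number of small sets partitioning $U$. Let $H$ be the graph on $W$ whose edges are the small pairs.

The next lemma is a known form of Gallai's theorem on critical graphs [11, 14]. We include a proof.

**Lemma 4.** *If $H$ is connected and $\tau(W-w)<\tau(W)$ for all $w\in W$, then $\tau(W)\le(|W|+1)/2$.*

*Proof.* It suffices to find a minimum partition with at most one singleton. Suppose there is none. Among minimum partitions with the fewest singletons, choose $\mathcal P$ and two of its singletons $\{u\},\{v\}$ with $\mathrm{dist}_H(u,v)$ least. Let $w$ follow $u$ on a shortest path to $v$. Adjacent singletons could be merged, so $w\ne v$. By hypothesis, some minimum partition $\mathcal Q$ has $\{w\}$ as a part.

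We grow a set $R$, starting from $\{u\}$ and calling $u$ *outer*. We maintain three properties:

- $R$ is a union of $\{u\}$ and two-element parts of $\mathcal P$.
- For each outer $o$, the set $R-o$ splits into small pairs.
- Each element of $R$ lies in the $\mathcal Q$-part of an outer element.

Suppose the $\mathcal Q$-part of an outer $o$ contains some $x\notin R$. Rearrange $\mathcal P$ on $R$ so that $\{o\}$ is the singleton. The $\mathcal P$-part of $x$ must be a pair $\{x,x'\}$, since otherwise moving $x$ to $\{o\}$ reduces the number of parts or of singletons. Add $x,x'$ to $R$ and call $x'$ outer. The three properties persist.

When the process stops, $R$ is a union of parts of $\mathcal P$ and also of $\mathcal Q$. Both use $\tau(R)$ parts on $R$. If $w\notin R$, then using $\mathcal P$ on $R$ and $\mathcal Q$ elsewhere gives a minimum partition with adjacent singletons $\{u\},\{w\}$, which is impossible.

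So $w\in R$, and $w$ is outer because $\{w\}\in\mathcal Q$. Rearranging $\mathcal P$ on $R$ replaces the singleton $\{u\}$ by $\{w\}$, which is closer to $v$. This is a contradiction. ∎

### 2.2 Proof of Theorem 3

Scale so that $s=1$. Let $G=(V,E)$ have minimum degree at least $d$. Call a set *small* if it lies in a closed neighborhood, so that $\tau(V)=\gamma(G)$.

For $W\subseteq V$, give weight $a$ to each vertex of $W$ and weight $b_{|N(z)\cap W|}$ to each $z\notin W$. Let $\omega(W)$ be the total weight. By (C), $\omega$ is monotone in $W$. We prove that $\tau(W)\le\omega(W)$ for every $W$; the case $W=V$ is the theorem.

Let $W$ be a smallest counterexample. Call its vertices *white* and all others *blue*. Minimality gives:

$(*)$ Removing a nonempty set $U$ from $W$ lowers $\omega$ by less than $\tau(U)$.

Also $\tau(W-w)\le\omega(W-w)\le\omega(W)<\tau(W)$ for $w\in W$. The graph $H$ on $W$ is connected, because $\omega$ and $\tau$ are additive over its components. Thus Lemma 4 applies.

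We will also use the following consequence of (N1):
$$3a+\tfrac{3d-1}2\,b_2\ge2.\tag{1}$$

**Step 1: every closed neighborhood contains at most three white vertices.** This is the greedy step of [7]. Choose $z$ maximizing $r=|N[z]\cap W|$, white if possible. Suppose $r\ge4$, and remove $N[z]\cap W$.

If $r\ge d+2$, the loss is at least $r(a-b_d)+b_d\ge1$.

Let $r\le d+1$. If $z$ is white, it loses $a$, and each of the other $r-1$ removed vertices loses at least $a-b_{r-2}$. If $z$ is blue, every white vertex has at most $r-2$ white neighbors. Then each removed vertex loses at least $a-b_{r-2}$, and $z$ loses $b_r\ge b_{r-2}$.

In both cases each removed vertex has at least $d-r+1$ blue neighbors other than $z$. Each such edge accounts for a further loss of at least $\beta_r$. By $(G_r)$ the total is at least $1$, contradicting $(*)$.

Hence $G[W]$ consists of paths and cycles. Call a white vertex *isolated* if it is isolated in $G[W]$.

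**Step 2: a neighbor of an isolated vertex has at most two white neighbors.** Suppose $N(z)\cap W=\{v,x,y\}$ with $v$ isolated, and remove this triple. The vertex $z$ loses $b_3$. Counting edges to the other blue vertices, $v$ accounts for at least $a+(d-1)\beta_3$. Each of $x,y$ accounts for at least $a-b_2+(d-3)\beta_3$. The sum is the left side of (N2), contradicting $(*)$.

**Step 3: discharging.** Each blue vertex sends $b_3/3$ to each non-isolated white neighbor. It divides the rest of its weight equally among its isolated white neighbors, if it has any. This is possible by concavity of $(b_i)$. The final weights satisfy:

- A vertex of degree two in $G[W]$ has at least $1/2$, and one of degree one has at least $5/9$, by (N3).
- An isolated vertex has at least $a+db_2/2\ge2/3$, by Step 2 and (1).
- An isolated vertex sharing no neighbor with another isolated vertex has at least $7/9$.

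For the last claim, such a vertex receives at least $\min(b_1,b_2-b_3/3)\ge(b_1+b_2)/3$ along each edge. Its weight is therefore at least $\frac13(a+db_1)+\frac13(2a+db_2)\ge\frac13+\frac49$.

So $|W|/2\le\omega(W)<\tau(W)\le(|W|+1)/2$. Therefore $|W|$ is odd, $\tau(W)=(|W|+1)/2$, and the *surplus* $\omega(W)-|W|/2$ is less than $1/2$. In particular, there are at most two isolated vertices.

Split each component $C$ of $G[W]$ into $\lceil|C|/3\rceil$ small sets, obtaining a partition $\mathcal P_0$. The number $2\lceil|C|/3\rceil-|C|$ is $1$ for $|C|=1$, is $0$ for $|C|\in\{2,4\}$, and is negative otherwise. Its sum over the components is odd, at least $2\tau(W)-|W|=1$, and at most $2$. The sum is thus $1$, and $\mathcal P_0$ is a minimum partition.

Two isolated vertices could therefore share no neighbor, and they would give surplus at least $2\cdot\frac5{18}>\frac12$. So there is exactly one isolated vertex $v$, and all other components are $P_2$, $P_4$ or $C_4$. At most one of these is a path, since $\frac5{18}+\frac4{18}=\frac12$.

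**Step 4: the remaining configurations.** If $v$ had at most one $H$-neighbor, removing $v$ and that neighbor would lose at least $a+db_1\ge1$, contradicting $(*)$.

Since $\mathcal P_0$ is minimum, $v$ is not $H$-adjacent to a vertex of a $C_4$ or to an end of a $P_4$: the other three vertices of that component form a small set. Hence there is a nontrivial path component. The $H$-neighbors of $v$ are exactly the two vertices $x,y$ of its middle edge.

*Case 1: the path is $xy$.* If $x$ were $H$-adjacent to a vertex $c$ of a 4-cycle $C$, the sets $\{v,y\},\{x,c\},C-c$ would improve $\mathcal P_0$. The same holds for $y$. So $W=\{v,x,y\}$ and $\tau(W)=2$.

There are at least $3d-2$ white–blue edges. A blue vertex meeting any of them meets $j\in\{1,2\}$ of them and has weight $\beta_1-\beta_2+j\beta_2$. Now (N1) gives $\omega(W)\ge2$, a contradiction.

*Case 2: the path is $pxyq$.* If $p$ were $H$-adjacent to a vertex $c$ of a 4-cycle $C$, the sets $\{v,x\},\{y,q\},\{p,c\},C-c$ would improve $\mathcal P_0$. The same holds for $q$. So all $H$-neighbors of $v,p,q$ lie in $U=\{v,p,x,y,q\}$, and $\tau(U)\le3$.

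Remove $U$. Its vertices lose $5a$. For the originally blue vertices, first remove $x,y$, which loses at least $2(d-2)\beta_3$. Then remove $v,p,q$. Since $v$ shares no neighbor with $p$ or $q$, this loses at least $db_1+(d-1)b_2$. The total is at least
$$(a+db_1)+\tfrac23\Big(3a+\tfrac{3d-1}2b_2\Big)+\tfrac23\big(3a-b_2+3(d-2)\beta_3\big)\ge3,$$
contradicting $(*)$. ∎

### 2.3 Deduction of Theorem 1

Substitution shows that the following values satisfy Theorem 3.

| $d$ | $s$ | $a$ | $b_1,\dots,b_d$ |
|---|---|---|---|
| 5 | 52 | 17 | 7, 8, 9, 10, 11 |
| 6 | 4338 | 1308 | 510, 594, 678, 752, 803, 845 |
| 7 | 10000 | 2795 | 1030, 1219, 1408, 1563, 1674, 1762, 1831 |
| 8 | 10000 | 2613 | 924, 1106, 1288, 1432, 1537, 1620, 1687, 1742 |
| 9 | 10000 | 2456 | 839, 1013, 1187, 1321, 1420, 1498, 1562, 1615, 1659 |

Now let $d\ge10$, and take any solution of the Bujtás–Klavžar conditions with $s=1$. Since $c_d\le c_9<1/4$, we may assume $a<1/4$. Conditions $(G_1)$–$(G_3)$ give
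$$\beta_1\ge\frac{1-a}d,\qquad\beta_2\ge\frac{1/2-a}{d-1},\qquad\beta_3\ge\frac{1/3-a}{d-2}.$$
The left side of (N1) is thus at least $3a+1.4(1-a)+1.5(\frac12-a)>2$. Likewise, the left sides in (N3) are at least $\frac45+\frac49+\frac13>\frac32$ and $\frac9{10}+\frac12+\frac13>\frac53$. The left side of (N2) is at least that of $(G_3)$, since $b_2\le2b_1$.

Let $k\le d$ be largest with $\beta_2=\dots=\beta_k$. For $3\le r\le k$ we have $a-b_{r-2}\ge2\beta_2$. Hence the left side of $(G_r)$ is at least
$$a+\big(2(r-1)+r(d-r+1)\big)\beta_2\ge a+(3d-2)\beta_2>a+3(\tfrac12-a)>1.$$

Increase $\beta_1$ by $\eta/2$ and decrease each of $\beta_2,\dots,\beta_k$ by $\eta$, for a small $\eta>0$. Then $b_1$ increases, every later $b_i$ decreases, and (C) is preserved. Every condition of Theorem 3 involving $s$ is now strict. So $s$ can be increased, and $c_d<a$. ∎

## 3. Proof of Theorem 2

### 3.1 Setup

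Fix a sufficiently large $d$, and put
$$T=\ln d,\quad\mu=T^{1/50},\quad K=\tfrac12\ln\mu=\tfrac1{100}\ln\ln d,\quad \sigma=\mu^{16},\quad t=T-\sigma,$$
$$\theta=\mu^{-34.5},\quad h=\mu^{3.25},\quad\alpha=\mu^{-3},\quad J=2\mu^3,\quad\varepsilon=10^{-3},\quad p_0=\frac{\theta}{10^5d}.$$

Suppose $G=(V,E)$ has minimum degree at least $d$ and $\gamma_t(G)>(T-K)L$, where $L=n/d$. Replace $G$ by many disjoint copies of itself. The assumption persists, and we may let $n\to\infty$ with $d$ and the maximum degree fixed. "With high probability" (whp) refers to this limit. Constants in $O(\cdot)$ are absolute.

In this section $\tau(U)$ is the least size of a set containing a neighbor of every vertex of $U$. For $y:V\to[0,\infty)$, write $y(U)=\sum_{u\in U}y_u$ and $|y|=y(V)$. Call $y$ a *fractional packing* if $y(N(v))\le1$ for all $v$. Summing over $v$ then gives $|y|\le L$. Write $\ln^+x=\max(0,\ln x)$.

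We use McDiarmid's inequality [12]. If changing one of $M$ independent variables changes $f$ by at most $c$, then each tail of $f-\mathbb Ef$ beyond $u$ has probability at most $\exp(-2u^2/(Mc^2))$.

A *$k$-packing* is a set with at most $k$ elements in each open neighborhood. Let $C_p$ be the random subset of $C$ containing each element independently with probability $p$. Call $C$ *$(k,p)$-light* if $C_p$ can be coupled with a random $k$-packing $X\subseteq C_p$ so that
$$\Pr(v\in C_p\setminus X)\le\varepsilon p\qquad\text{for all }v\in C.$$
Subsets of light sets are light. A union of $\ell$ disjoint $(k,p)$-light sets is $(\ell k,p)$-light.

We will show that the vertices missed by a random set support an almost perfect fractional packing. From this we deduce both that a $(J,p_0)$-light set of size at least $\alpha n$ exists (§3.4) and that none exists (§3.5).

### 3.2 Containers

The next lemma and its proof adapt the hard-core container argument of Campos and Samotij [8].

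**Lemma 5.** *Let $U\subseteq V$, $k\ge1$ and $0<p\le1/2$. There is a family of sets $F\subseteq U$ with $|F|\le2p|U|/\varepsilon$, each assigned a $(k,p)$-light set $C(F)\subseteq U$, such that every $k$-packing $I\subseteq U$ satisfies $F\subseteq I\subseteq F\cup C(F)$ for some $F$ in the family.*

*Proof.* Put $\lambda=p/(1-p)$. For disjoint $F,C$, let $Z(F,C)$ be the sum of $\lambda^{|A|}$ over those $A\subseteq C$ for which $F\cup A$ is a $k$-packing.

Order $U$ and start with $(F,C)=(\emptyset,U)$. While some $v\in C$ satisfies
$$Z(F+v,C-v)<(1-\varepsilon)Z(F,C-v),$$
remove the first such $v$ from $C$, and add it to $F$ if $v\in I$. The final $F$ determines the whole run, and so determines the final $C=C(F)$. Clearly $F\subseteq I\subseteq F\cup C$.

Initially $Z\le e^{2p|U|}$. It never increases, it is always at least $1$, and it is multiplied by at most $1-\varepsilon$ whenever $F$ grows. This bounds $|F|$.

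For the final pair, choose $X$ among the sets $A$ counted by $Z(F,C)$, with probability proportional to $\lambda^{|A|}$. The stopping rule gives $\Pr(v\in X)\ge(1-\varepsilon)p$ for each $v\in C$. Given the status of any other vertices, $v\in X$ has probability at most $p$. Revealing the vertices one at a time therefore couples $X\subseteq C_p$, as required. ∎

### 3.3 An almost perfect fractional packing

Put $p=3\mu^2\theta e^{-\sigma}$.

**Lemma 6.** *Let $W\subseteq V$ satisfy $|W|\le2Le^\sigma$ and $\tau(W)\ge(\sigma-K-2)L$. There are a fractional packing $y$ supported on $W$ and a $(J,p)$-light set $B\subseteq W$ such that:*

*(a) $|y|\ge(1-2K/\sigma)L$;*

*(b) $\sum_{w\in W}y_w\ln^+(e^\sigma y_w)\le(2K+32)L$;*

*(c) $y(B)\ge0.45L$, and $\theta y_w\le p$ for all $w\in B$.*

*Proof.* Take a maximal collection of disjoint $(\mu,p)$-light subsets of $W$, each of size at least $Le^\sigma/\mu^2$. It has at most $2\mu^2$ members, so its union $B_0$ is $(J,p)$-light. Put $\kappa_w=1$ on $B_0$ and $\kappa_w=1/\mu$ on $W\setminus B_0$.

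Choose $x:V\to[0,\infty)$ minimizing the continuous, coercive function
$$|x|+e^{-\sigma}\sum_{w\in W}(z_w+z_w^2),\qquad\text{where } z_w=\kappa_we^{\sigma-x(N(w))}.$$
Put $y_w=e^{-\sigma}(z_w+2z_w^2)$ on $W$, and $y=0$ elsewhere.

The partial derivative in $x_v$ is $1-y(N(v))$. So $y$ is a fractional packing, and $y(N(v))=1$ whenever $x_v>0$. Hence
$$|x|=\sum_wy_w\,x(N(w))=\sum_wy_w(\sigma+\ln\kappa_w-\ln z_w).$$
For $z_w<1$ we have $y_w\ln(1/z_w)\le3e^{-\sigma-1}$. Therefore
$$|x|\le\sigma|y|-2K\,y(W\setminus B_0)-\sum_wy_w\ln^+z_w+3L.\tag{2}$$

We claim that
$$\tau(W)\le|x|+10L.\tag{3}$$
Sample $\lceil|x|\rceil\le2\sigma L$ vertices independently from the distribution $x/|x|$, sampling none if $x=0$. Let $W'$ consist of the vertices of $W$ with no sampled neighbor. Then $\Pr(w\in W')\le e^{-\sigma}z_w/\kappa_w$, so
$$\mathbb E|W'\cap B_0|\le L,\qquad\mathbb E|W'|\le\mu L.$$

Apply Lemma 5 to $W\setminus B_0$ with $k=\mu$. By maximality, every $C=C(F)$ has $|C|<Le^\sigma/\mu^2$. Since $\sum z_w^2\le Le^\sigma$, Cauchy–Schwarz gives
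$$\mathbb E\,\tau(W'\cap C)\le\mathbb E|W'\cap C|\le\mu e^{-\sigma}\sum_{w\in C}z_w\le L.$$
Changing one sampled vertex changes $\tau(W'\cap C)$ by at most $1$. Thus $\Pr(\tau(W'\cap C)>2L)\le e^{-L/\sigma}$.

Each $F$ has size at most $f=12000\mu^2\theta L\le L$. The number of sets $F$ is at most
$$p^{-f}(1+p)^{|W|}\le e^{2\sigma f}=\exp\big(O(\mu^{-1/2})L/\sigma\big).$$
So whp $\tau(W'\cap C(F))\le2L$ for every $F$. By Markov's inequality, we can fix such an outcome with $|W'\cap B_0|\le3L$ and $|W'|\le3\mu L$.

Dominate $W'\cap B_0$ with at most $3L$ vertices. Then repeatedly choose a vertex with more than $\mu$ undominated neighbors in $W'\setminus B_0$. This takes at most $3L$ steps and leaves a $\mu$-packing. That packing lies in some $F\cup(W'\cap C(F))$, so at most $3L$ further vertices dominate it. This proves (3).

Combining (2), (3) and the hypothesis on $\tau(W)$ gives
$$\sigma(L-|y|)+2K\,y(W\setminus B_0)+\sum_wy_w\ln^+z_w\le(K+15)L.\tag{4}$$
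All three terms are nonnegative. This gives (a). It also gives (b), since $\ln^+(e^\sigma y_w)\le\ln3+2\ln^+z_w$.

Finally, let $B=\{w\in B_0:z_w\le\mu\}$. Since $\ln\mu=2K$, (4) gives $2K\,y(W\setminus B)\le(K+15)L$. With (a), this yields $y(B)\ge0.45L$. On $B$ we have $y_w\le3\mu^2e^{-\sigma}$, which completes (c). ∎

Let $S$ be a random multiset of vertices whose multiplicities are independent Poisson variables of mean $t/d$. Let $V_0$ be the set of vertices of degree at most $2d$. Let $W$ consist of the vertices of $V_0$ with no neighbor in $S$.

Any vertex has no neighbor in $S$ with probability at most $e^{-t}=e^\sigma/d$. Outside $V_0$, this probability is at most $e^{-2t}<1/(2d)$. By the law of large numbers over the copies, the following event $\mathcal E$ holds whp:

- $(t-1)L\le|S|\le(t+1)L$;
- $|W|\le2Le^\sigma$;
- at most $L$ vertices outside $V_0$ have no neighbor in $S$.

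On $\mathcal E$ we have $\gamma_t(G)\le(t+2)L+\tau(W)$, so Lemma 6 applies. Fix $y=y(S)$ and $B=B(S)$ given by it. Outside $\mathcal E$, set $y=0$.

### 3.4 A large light set exists

**Lemma 7.** *There is a $(J,p_0)$-light set of size at least $\alpha n$.*

*Proof.* Put $m=\theta L$. Given $S\in\mathcal E$, form $R$ by taking each $w$ independently with probability $\theta y_w$. We claim that, with probability at least $0.8$, all of the following hold:

1. $|R|\le2m$.
2. $1-|N(R)|/n\le\exp(-|R|/L+\theta/T)$.
3. $R$ contains a $J$-packing of size at least $0.4m$.
4. $\prod_{w\in R}(e^\sigma y_w)\le e^{(2K+33)m}$.

By McDiarmid's inequality, each of $|R|$, $|R\cap B|$, $|N(R)|$ and $\sum_{w\in R}\ln^+(e^\sigma y_w)$ is whp within $o(n)$ of its mean, uniformly in $S$. So properties 1 and 4 hold whp, the latter by (b).

For property 2, write $|y|=(1-\zeta)L$. The numbers $g_v=y(N(v))$ lie in $[0,1]$ and have average at least $1-\zeta$. Also
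$$\Pr(v\notin N(R))\le e^{-\theta g_v}\le1-g_v(1-e^{-\theta}).$$
Thus the mean of $1-|N(R)|/n$ is at most
$$e^{-\theta}\big(1+\zeta(e^\theta-1)\big)\le\exp\big(-\theta(1-\zeta)+\zeta\theta^2\big).$$
Here $\theta(1-\zeta)=\mathbb E|R|/L$, and (a) gives $\zeta\theta T\le2K\mu^{-1/2}\le1/2$. So property 2 holds whp.

For property 3, use (c) to realize $R\cap B$ as an independent thinning of $B_p$. The coupling witnessing lightness gives a $J$-packing $X$ with $\mathbb E|(R\cap B)\setminus X|\le\varepsilon m$. This difference has size at most $0.01m$ with probability at least $0.9$, while $|R\cap B|\ge0.44m$ whp. The claim follows.

Now fix a set $R_0$ with properties 1–3. The outcome $R=R_0$ requires $S$ to avoid $N(R_0)$. Given $|S|$, the elements of $S$ are independent and uniform. By property 2,
$$\Pr\big(\mathcal E,\ S\cap N(R_0)=\emptyset\big)\le\exp\big(-(t-1)|R_0|+m\big).$$
Given $S$, the probability of $R=R_0$ is at most $\prod_{w\in R_0}\theta y_w$. Using $e^{-t-\sigma}=1/d$ and $e^{2K}=\mu$, we obtain
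$$\Pr(\mathcal E,\ R=R_0,\ \text{property 4})\le\nu^{|R_0|}(e^{36}\mu)^m,\qquad\text{where }\nu=\theta/d=m/n.\tag{5}$$

Suppose the lemma is false. Apply Lemma 5 to $V$ with parameters $J,p_0$. Then $|F|\le0.02m$ and $|C(F)|<\alpha n$ for every $F$. By property 3, each $R_0$ is a disjoint union $F\cup A\cup A'$ with $A\subseteq C(F)$ and $|A|\ge0.38m$.

The sums of $\nu^{|F|}$ over all $F$, and of $\nu^{|A'|}$ over all $A'$, are each at most $(1+\nu)^n\le e^m$. For fixed $F$,
$$\sum_A\nu^{|A|}\le\alpha^{0.38m}(1+\nu/\alpha)^{\alpha n}\le\alpha^{0.38m}e^m.$$
Summing (5) over $R_0$ now gives
$$0.8\Pr(\mathcal E)\le(e^{39}\mu\alpha^{0.38})^m=(e^{39}\mu^{-0.14})^m\to0,$$
a contradiction. ∎

### 3.5 No large light set exists

Let $y'_u=y_u$ if $y_u\le e^{h-\sigma}$, and $y'_u=0$ otherwise. Put $\pi_u=\mathbb Ey'_u$, the expectation being over $S$. Then $\pi$ is a fractional packing supported on $V_0$. By (a) and (b),
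$$|\pi|\ge\Pr(\mathcal E)\Big(1-\frac{2K}\sigma-\frac{2K+32}h\Big)L\ge(1-\alpha/4)L.$$
Consequently $\sum_v\big(1-\pi(N(v))\big)\le\alpha n/4$.

At most $2ne^{-h}\le\alpha n/2$ vertices have more than $de^h$ neighbors in $V_0$. Delete them from the set given by Lemma 7. This leaves a $(J,p_0)$-light set $C$ with $|C|\ge\alpha n/2$.

Put $d_u=|N(u)\cap C|$ and $U=\{u:d_u\ge\alpha d/8\}$. We have
$$\sum_u\pi_ud_u=\sum_{v\in C}\pi(N(v))\ge|C|/2.$$
The terms with $u\notin U$ contribute at most $\alpha n/8\le|C|/4$. Hence
$$\sum_{u\in U}\pi_ud_u\ge|C|/4.\tag{6}$$

We next show that neighborhoods sampled according to $\pi$ overlap little. Put $\rho=16h/t$.

**Lemma 8.** *For $v\in C$ and $A\subseteq N(v)$,*
$$\frac1d\sum_{z\in V}\pi(A\cap N(z))^2\le\rho\,\pi(A)^2+2e^{-h}\pi(A).$$

*Proof.* We may assume $A\subseteq V_0$, so $|A|\le de^h$. Let $\beta=\pi(A)$. The left side is at most $2\beta^2$, which settles the case $\beta<e^{-h}$. Assume $\beta\ge e^{-h}$.

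Define a probability distribution on pairs $(S,u)$ with $u\in A$ by
$$Q(S,u)=\Pr(S)\,y'_u(S)/\beta.$$
Let $f(z)=Q(z\in N(u))=\pi(A\cap N(z))/\beta$. Let $\Phi=\prod_{z\in S}(1+f(z)/2)$, with multiplicities. We use the Poisson identity
$$\mathbb E\prod_{z\in S}g(z)=\exp\Big(\frac td\sum_z(g(z)-1)\Big).$$

Since $y'(A)\le1$, we have $\mathbb E_Q\Phi^{-1}\le e^h\,\mathbb E\Phi^{-1}$. Jensen's inequality gives
$$\mathbb E_Q\ln\Phi\ge\frac td\sum_z\frac{f(z)}{2+f(z)}-h.\tag{7}$$

For an upper bound, put $\xi_u=\frac td\sum_{z\notin N(u)}f(z)/2$. For each fixed $u$,
$$\mathbb E\big[\mathbf 1_{S\cap N(u)=\emptyset}\,\Phi e^{-\xi_u}\big]\le e^{-t}.$$
Also $y'_u\le e^{h-\sigma}\mathbf 1_{S\cap N(u)=\emptyset}$. Therefore $\mathbb E_Q[\Phi e^{-\xi_u}]\le|A|e^{h-\sigma-t}/\beta\le e^{3h}$. Jensen's inequality now gives
$$\mathbb E_Q\ln\Phi\le3h+\frac td\sum_z\frac{f(z)(1-f(z))}2.\tag{8}$$

For $0\le f\le1$ we have $\frac f{2+f}-\frac{f(1-f)}2\ge\frac{f^2}4$. So (7) and (8) yield $\frac1d\sum_zf(z)^2\le16h/t$, as required. ∎

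Let $r=\lceil2J\rceil$ and $q(u,u')=|N(u)\cap N(u')|/d$. For $v\in C$, define
$$M_i(v)=\sum_{u,u'\in N(v)}\pi_u\pi_{u'}\,q(u,u')^i=d^{-i}\sum_{z_1,\dots,z_i}\pi\big(N(v)\cap N(z_1)\cap\dots\cap N(z_i)\big)^2.$$
Without the square, the last expression is at most $2^i$, because $\pi$ is supported on $V_0$. Lemma 8 therefore gives $M_{i+1}\le\rho M_i+2^{i+1}e^{-h}$. We have $M_0\le1$ and $(2/\rho)^i\le T^r\le e^h$ for $i\le r$. By induction,
$$M_i(v)\le(i+1)\rho^i\qquad(0\le i\le r).\tag{9}$$

Now let $R=C_{p_0}$, coupled with a $J$-packing $X\subseteq R$ witnessing lightness. For each $u\in U$ and each $r$-set $I\subseteq N(u)\cap R$, give the pair $(u,I)$ the weight
$$\pi_u\Big/\Big(\tbinom{d_u-1}{r-1}p_0^{r-1}\Big).$$
This is well defined, since $d_u\ge\alpha d/8\ge r$. Let $Z_v$ be the total weight of the pairs with $v\in I$. By (6),
$$\mathbb E\sum_{v\in C}Z_v=p_0\sum_{u\in U}\pi_ud_u\ge p_0|C|/4.$$
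Each such $I$ has at most $J\le r/2$ elements in $X$. Hence
$$\sum_{v\in C}\mathbb E\big[Z_v\mathbf 1_{v\in R\setminus X}\big]\ge p_0|C|/8.\tag{10}$$

On the other hand,
$$\mathbb EZ_v^2=p_0\sum_{u,u'\in U\cap N(v)}\pi_u\pi_{u'}\;\mathbb E\,p_0^{-|Y\cap Y'|},$$
where $Y,Y'$ are independent uniform $(r-1)$-subsets of $(N(u)\cap C)-v$ and $(N(u')\cap C)-v$.

A fixed $i$-set lies in $Y$ with probability at most $(8r/(\alpha d))^i$, and likewise for $Y'$. At most $(d\,q(u,u'))^i/i!$ sets of size $i$ can lie in both. Bounding $p_0^{-|Y\cap Y'|}$ by $\sum_{D\subseteq Y\cap Y'}p_0^{-|D|}$ gives
$$\mathbb E\,p_0^{-|Y\cap Y'|}\le\sum_{i<r}\frac{(\Lambda\, q(u,u'))^i}{i!},\qquad\text{where }\Lambda=\frac{64r^2}{\alpha^2p_0d}=O(\mu^{46.5}).$$
Since $\rho=O(\mu^{-46.75})$, we have $\Lambda\rho\le1$. By (9),
$$\mathbb EZ_v^2\le p_0\sum_{i\ge0}\frac{i+1}{i!}<6p_0.$$
Cauchy–Schwarz and lightness give, for every $v\in C$,
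$$\mathbb E\big[Z_v\mathbf 1_{v\in R\setminus X}\big]\le\sqrt{6p_0\cdot\varepsilon p_0}<p_0/8.$$
This contradicts (10) and proves Theorem 2. ∎

### 3.6 The standard lower bound

Let $d\to\infty$, and take $G(n,p)$ with $n=d^2$ and $p=(1+1/T)/d$, where $T=\ln d$. By Chernoff's bound, its minimum degree is at least $d$ with probability tending to $1$.

For $k=\lfloor d(T-2\ln T-2)\rfloor$ we have $(1-p)^k\ge(e-o(1))T^2/d$ and $\binom nk\le d^k\le e^{dT^2}$. The expected number of dominating $k$-sets is therefore at most
$$\binom nk\exp\big(-(n-k)(1-p)^k\big)\le\exp\big((1-e+o(1))dT^2\big)\to0.$$
Together with Theorem 2, this shows that for all large $d$,
$$\ln d-2\ln\ln d-2\ \le\ d\,c_d\ \le\ \ln d-\tfrac1{100}\ln\ln d .$$
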